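# The Optimal Approximation Ratio of Differentially Private Facility Location

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the best approximation ratio of an $\varepsilon$-differentially private algorithm for metric facility location in the super-set output setting, for every number of points $n$ and every $\varepsilon>0$. Our algorithm runs in polynomial time, allows arbitrary facility costs, and always has ratio $O(1+\sqrt{\log n/\varepsilon})$. The best previous bound was $O(\log n/\sqrt\varepsilon)$. For constant $\varepsilon$ the optimal ratio is $\Theta(\sqrt{\log n})$, which answers a question of Manurangsi. For small $\varepsilon$ there are two further regimes, in which we prove better upper bounds and matching lower bounds.

## 1. Introduction

### The problem

An $n$-point metric $(V,d)$ with $n\ge2$ and facility costs $f_i\ge0$, $i\in V$, are public. The private input is a finite multiset $X$ of clients in $V$. We identify a client with its location, and sums over clients count multiplicity. An algorithm is *$\varepsilon$-DP* if adding or removing one client changes the probability of each output by a factor of at most $e^\varepsilon$.

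We work in the *super-set output setting* of Gupta et al. [7], as formalized in [10]. The algorithm publishes a map $\psi:V\to V$ and pays only for facilities that receive a client:
$$\operatorname{cost}(\psi;X)=\sum_{i\in\psi(X)}f_i+\sum_{x\in X}d(x,\psi(x)).$$
Here $\psi(X)$ is a set. Let $\mathrm{OPT}(X)=\min_\psi\operatorname{cost}(\psi;X)$, the usual facility location optimum. An algorithm has *ratio* $r$ if its expected cost is at most $r\cdot\mathrm{OPT}(X)$ for every $X$.

### Previous results

Gupta, Ligett, McSherry, Roth and Talwar [7] obtained a ratio polylogarithmic in $n$ and the aspect ratio, for fixed $\varepsilon$. Esencayi, Gaboardi, Li and Wang [5] gave the bound $O(\log n/\varepsilon)$ for uniform costs, and the lower bound $\Omega(1/\sqrt\varepsilon)$.

The best upper bound in the literature is $O(\log n/\sqrt\varepsilon)$, due to Cohen-Addad, Esencayi, Fan, Gaboardi, Li and Wang [3]. As noted in [10], that paper also addresses an issue in the analysis of [5]. All of these algorithms lose a factor $\log n$ by embedding the metric into a tree.

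For $\varepsilon=O(1)$, Manurangsi [10] proved the lower bound
$$\Omega\Big(\min\Big\{\frac{\log n}{\log\log n},\sqrt{\frac{\log n}{\varepsilon}}\Big\}\Big).$$
He asked for the gap to be closed, in particular for $\varepsilon=1$.

### New results

Put $L=\lceil\ln n\rceil+1$ and $\ell=\min\{L,\ln(e+L/\varepsilon)\}$, so that $1\le\ell\le L$. Define
$$\Psi=\Psi(n,\varepsilon)=\begin{cases}
1+\sqrt{L/\varepsilon}&\text{if }\varepsilon\ge\ell^2/L&\text{(regime I)},\\[2pt]
\big(L^2/(\varepsilon\ell)\big)^{1/3}&\text{if }1/(L\ell)\le\varepsilon<\ell^2/L&\text{(regime II)},\\[2pt]
\sqrt{L/(\varepsilon\ell)}&\text{if }\varepsilon<1/(L\ell)&\text{(regime III)}.
\end{cases}$$
All implicit constants in this paper are absolute.

**Theorem 1.** For every $\varepsilon>0$, there is a polynomial-time $\varepsilon$-DP algorithm with ratio $O(\Psi)$ on every $n$-point metric with arbitrary facility costs. In particular, its ratio is $O(1+\sqrt{\log n/\varepsilon})$.

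**Theorem 2.** For every $n\ge2$ and $\varepsilon>0$, there is an $n$-point metric with facility costs on which every $\varepsilon$-DP algorithm has ratio $\Omega(\Psi)$. There is also one with uniform costs on which every $\varepsilon$-DP algorithm has ratio $\Omega(\min\{n,\Psi\})$.

With uniform costs, the identity map has ratio at most $n$. Thus **the optimal ratio is $\Theta(\Psi)$ for general costs and $\Theta(\min\{n,\Psi\})$ for uniform costs.**

| $\varepsilon$ | Previous lower bound | Previous upper bound | Optimal ratio |
|---|---|---|---|
| $1$ | $\sqrt{\log n}$ | $\log n$ | $\sqrt{\log n}$ |
| $1/\log n$ | $\log n/\log\log n$ | $\log^{3/2}n$ | $\log n/(\log\log n)^{1/3}$ |
| $1/\log^3n$ | $\log^{3/2}n$ | $\log^{5/2}n$ | $\log^2n/\sqrt{\log\log n}$ |
| $1/n$ | $\sqrt n$ | $\sqrt n\log n$ | $\sqrt n$ |

Theorem 1 improves on [3] by a factor $\Omega(\sqrt{\log n})$ for every $\varepsilon\le1$. The main new content of Theorem 2 is in regimes II and III. In regime I with $\varepsilon=O(1)$ it recovers [10], and for polynomially small $\varepsilon$ it recovers [5].

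**Remarks on the model.** Both theorems also hold if neighbouring datasets differ by replacing one client. The upper bound then loses a factor 2 in $\varepsilon$, and our lower bounds compare only datasets of equal size.

In [5], costs are uniform, and the output is a set of facilities together with a tree metric under which each client picks its nearest facility. Our output can be put in that form. Replace each facility $i$ by the point of $\psi^{-1}(i)$ closest to $i$. This at most doubles the cost, and each fibre now contains its own facility. Then publish these facilities and the two-level tree whose subtrees are the fibres.

### Ideas and credit

Suppose all facility costs are 1 and we aim for ratio $\alpha$. A client at distance at least $1/\alpha$ from its optimal facility can afford a facility of its own. The other clients lie in balls of radius $1/\alpha$.

We build a weighted family of sets of radius $O(1)$. For any such ball, the sets meeting it have total weight $e^{O(1+L/\alpha)}$, and the sets containing it have total weight $e^{-O(1+L/\alpha)}$. Privately finding a set that contains the ball therefore takes about $(1+L/\alpha)/\varepsilon$ clients, rather than $L/\varepsilon$. In regime I, balancing this number against $\alpha$ gives $\alpha\approx\sqrt{L/\varepsilon}$. To avoid further losses we work at several scales, and we compare sampled with unsampled clients without a union bound (Lemma 4).

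Our privacy argument is the subsampling technique of Ghazi et al. [6], which builds on [7]. Splitting the privacy budget geometrically over scales follows [5]. We also adapt the ball selection of Mettu and Plaxton [11], the threshold sets of Kleinberg and Tardos [9], and exponential clocks [2, 12]. The lower bound is a packing argument [8] that extends Manurangsi's construction [10].

### Facts about $\Psi$

In regime II we have $L/\ell\le\Psi\le L$, and in regime III we have $\Psi\ge L$. So in both regimes,
$$\varepsilon\ell\,\Psi^2=\kappa L,\qquad\text{where }\kappa:=\max\{1,L/\Psi\}\in[1,\ell].\tag{1}$$
It follows that $1\le L/\ell\le\varepsilon\Psi^2\le L$. In particular, $\Psi\le1+\sqrt{L/\varepsilon}$ in all three regimes.

In regimes II and III we also have $e^\ell\le e+L/\varepsilon\le4\ell\Psi^2\le4e^{\ell/2}\Psi^2$, and hence
$$e^{\ell/4}\le2\Psi.\tag{2}$$

## 2. Private tests

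Fix $\eta>0$ and put $b=1+e^\eta$. An *$\eta$-procedure* first gives each client $x$ an independent secret weight
$$W_x=\begin{cases}0&\text{with probability }e^{-\eta},\\ \ln b&\text{otherwise.}\end{cases}$$
For $S\subseteq V$, let $W(S)$ be the total weight of the clients in $S$. Direct calculation and Jensen's inequality give
$$\mathbb Ee^{W_x}=e^\eta,\qquad\mathbb Ee^{-W_x}=\frac2{1+e^\eta}\le e^{-\eta/2},\qquad\frac\eta2\le\mathbb EW_x\le\eta.\tag{3}$$

The procedure then performs a bounded number of *tests*. A test $(S,\lambda)$, with $S\subseteq V$ and $\lambda>0$, has its own independent variable $\xi\sim\mathrm{Exp}(1)$. It *accepts* if $\xi\le\lambda e^{W(S)}$, and *rejects* otherwise. We impose two requirements:

- Each test is determined by public information and the earlier outcomes.
- The sets of the accepted tests are always pairwise disjoint.

Only the outcomes are released.

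**Lemma 3** (cf. [6]). An $\eta$-procedure is $\eta$-DP.

*Proof.* Fix a sequence of outcomes and the weights of the existing clients, and add a client $x$. With probability $e^{-\eta}$ its weight is zero, so the probability of the sequence is multiplied by at least $e^{-\eta}$.

For the other direction, fix $W_x=w$. No rejection becomes more likely. At most one accepted test contains $x$. Its acceptance probability grows by a factor of at most $e^w$, since $1-e^{-cu}\le c(1-e^{-u})$ for $c\ge1$ and $u\ge0$. Averaging over $w$ gives a factor of at most $e^\eta$, by (3). ∎

A client *survives* if no accepted set contains it.

**Lemma 4.** For every client $x$,
$$\Pr[x\text{ survives}]\le\tfrac1{16}+e^6\Pr[x\text{ survives}\mid W_x>0].$$

*Proof.* Let $u_0$ and $u_1$ be the survival probabilities given $W_x=0$ and $W_x>0$, respectively. Consider the modified run in which every test containing $x$ is forced to reject. Its law does not depend on $W_x$. In this run, put
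$$H=\sum_{\text{tests }(S,\lambda):\,x\in S}\lambda e^{W(S)-W_x}.$$
Fix all the weights and an outcome sequence in which $x$ survives. Its probability in the real run is its probability in the modified run times $\exp(-e^{W_x}H)$. Therefore $u_0=\mathbb Ee^{-H}$, and by Jensen's inequality $u_1=\mathbb Ee^{-bH}\ge u_0^b$.

The survival probability is $e^{-\eta}u_0+(1-e^{-\eta})u_1$. If $e^{-\eta}u_0\le1/16$, we are done. Otherwise $u_0>(b-1)/16$, so
$$u_0^{b-1}\ge\inf_{z>0}(z/16)^z=e^{-16/e}\ge e^{-6}.$$
Then $u_0\le e^6u_0^b\le e^6u_1$, and the claim follows. ∎

## 3. A smooth distribution over facilities

For the analysis, fix $X$ and an optimal solution. Let $F^*$ be its set of used facilities, and let $X_v\ne\emptyset$ be the clients it assigns to $v\in F^*$. Write $d_x^*=d(x,v)$ for $x\in X_v$. Let $V_+=\{x\in V:f_x>0\}$.

For $\gamma\in(0,1]$, define
$$a(x,i)=d(x,i)+\gamma f_i,\qquad h(x)=h_\gamma(x)=\min_ia(x,i).$$
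The function $h$ is 1-Lipschitz and is positive exactly on $V_+$. It satisfies $h(v)\le\gamma f_v$ and $h_\gamma\le8h_{\gamma/8}$. For $x\in X_v$ we have $h(x)\le d_x^*+\gamma f_v\le\mathrm{OPT}$.

For $x\in V_+$, define the probability distribution
$$p_x(i)=\frac{a(x,i)^{-L}}{\sum_{j\in V}a(x,j)^{-L}}.$$
Note that $p_x(i)\le(h(x)/a(x,i))^L$. For $0<s\le L$, define the *core*
$$K_s(v)=\Big\{x\in V:d(x,v)<\frac{s}{3L}h(v)\Big\}.$$
It is contained in $V_+$, and it is empty if $v\notin V_+$.

**Lemma 5.**

(a) For $x\in V_+$, we have $\sum_ip_x(i)a(x,i)\le4h(x)$.

(b) If $x\in K_s(v)$, then $h(x)\le2\gamma f_v$, and for all $i$,
$$e^{-s/2}\le\Big(\frac{a(x,i)}{a(v,i)}\Big)^L\le e^{s/2},\qquad e^{-s}\le\frac{p_x(i)}{p_v(i)}\le e^s.$$

(c) If $x\notin K_s(v)$, then $h(x)\le4(L/s)\,d(x,v)$.

*Proof.* (a) The terms with $a(x,i)\le e\,h(x)$ contribute at most $e\,h(x)$ in total. Each other term is at most $h(x)e^{-(L-1)}\le h(x)/n$.

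(b) Put $\delta=s/(3L)\le1/3$. Then $|a(x,i)-a(v,i)|\le d(x,v)\le\delta a(v,i)$. All the claims follow from $e^{-3\delta/2}\le1-\delta$ and $1+\delta\le e^\delta$.

(c) We have $h(x)\le h(v)+d(x,v)\le(3L/s+1)d(x,v)$. ∎

Call a client $x\in X_v$ *inner* if $x\in K_s(v)$, and *outer* otherwise. Put
$$\pi(x)=\sum_ip_x(i)f_i,\qquad\Gamma(\gamma,s)=e^s+\frac L{s\gamma}.$$
By (a), $\pi(x)\le4h(x)/\gamma$. Together with (c) and $h(v)\le\gamma f_v$, this gives
$$e^s\sum_{v\in F^*\cap V_+}\pi(v)+\sum_{\text{outer clients }x\in V_+}\pi(x)\le16\,\Gamma(\gamma,s)\,\mathrm{OPT}.\tag{4}$$

The following rule does not look at the data.

> **Default$(\gamma)$.** Draw independent $\xi_i\sim\mathrm{Exp}(1)$ for $i\in V$. Send each $x\in V_+$ to the $i$ that minimizes $\xi_i\,a(x,i)^L$.

**Lemma 6.** This rule sends $x$ to $i$ with probability $p_x(i)$. For every $s\in(0,L]$, the facilities chosen by the clients in $V_+$ have expected total cost at most $16\,\Gamma(\gamma,s)\,\mathrm{OPT}$.

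*Proof.* The first claim is the standard formula for the minimum of independent exponentials. If some point of $K_s(v)$ chooses $i$, then by Lemma 5(b),
$$e^{-s}\xi_ia(v,i)^L\le\xi_ja(v,j)^L\quad\text{for all }j\ne i.$$
This event has probability $e^sp_v(i)/(e^sp_v(i)+1-p_v(i))\le e^sp_v(i)$. So the inner clients of $v$ together contribute at most $e^s\pi(v)$. Each outer client $x$ contributes at most $\pi(x)$. Now apply (4). ∎

## 4. One round of private assignment

For $i\in V$ and $k\in\{0,1,\dots,2L\}$, let
$$S_{i,k}=\{x\in V_+:p_x(i)\ge e^{-k}\}.$$
Since $p_x(i)\le(h(x)/a(x,i))^L$, we have
$$d(x,i)+\gamma f_i\le e^2h(x)\qquad\text{for }x\in S_{i,k}.\tag{5}$$
Let $A\subseteq V_+$ be the public set of locations that are still unassigned.

> **Round$(\gamma,\eta,\tau)$.** Draw fresh weights with parameter $\eta$. For each pair $(i,k)$ in a fixed order, perform the test $(S_{i,k}\cap A,\ e^{-k-\tau})$. If it accepts, assign all locations in $S_{i,k}\cap A$ to $i$ and remove them from $A$.

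This is an $\eta$-procedure. Write $\xi_{i,k}$ for the exponential variable of test $(i,k)$. The *cost of the round* is the connection cost of the clients it assigns, plus the cost of the facilities they use.

**Lemma 7.** Let $\tau\ge1$, and fix $A$ at the start of the round. Let $\Phi$ and $\Phi'$ be the sums of $h_\gamma(x)$ over the unassigned clients before and after the round. Then:

(i) $\displaystyle\mathbb E\Phi'\le\frac\Phi{16}+O\Big(1+\frac L\tau+\frac{\gamma\tau}\eta\Big)\mathrm{OPT}$.

(ii) For every $s\in(0,L]$, the expected cost of the round is at most
$$e^2\Big(1+\frac{2\eta}{\gamma\tau}\Big)\Phi+32e^{-\tau/2}\,\Gamma(\gamma,s)\,\mathrm{OPT}.$$

*Proof of (i).* Use cores with $s=\min\{\tau,L\}$. By Lemma 5(c), the outer clients contribute at most $4(1+L/\tau)\mathrm{OPT}$ to $\Phi'$.

Fix $v\in F^*\cap V_+$. The set $I=\{i:p_v(i)\ge e^{-L}\}$ has $p_v$-mass at least $1-ne^{-L}\ge1-1/e\ge1/e$. For $i\in I$, put $k_i=\lceil s-\ln p_v(i)\rceil\le2L$. By Lemma 5(b), $K_s(v)\subseteq S_{i,k_i}$. Moreover,
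$$\sum_{i\in I}e^{-k_i}\ge e^{-s-1}\sum_{i\in I}p_v(i)\ge e^{-s-2}.$$

Let $U_v$ consist of the inner clients of $v$ that are unassigned at the start. Let $Y$ be the total weight of those among them that survive. Suppose $Y\ge y>0$. Then every test $(i,k_i)$ with $i\in I$ rejected, although its set had weight at least $y$. So $\xi_{i,k_i}>e^{y-k_i-\tau}$ for all $i\in I$. By independence,
$$\Pr[Y\ge y]\le\exp(-e^{y-\tau-s-2}).$$
Integrating gives $\mathbb EY\le\tau+s+3\le5\tau$.

Let $u_x=\Pr[x\text{ survives}\mid W_x>0]$. Then $\mathbb EY=\sum_{x\in U_v}u_x\,\mathbb EW_x$, so (3) gives $\sum_{x\in U_v}u_x\le10\tau/\eta$. By Lemmas 4 and 5(b), the expected contribution of $U_v$ to $\Phi'$ is at most
$$\frac1{16}\sum_{x\in U_v}h(x)+e^6\cdot2\gamma f_v\cdot\frac{10\tau}\eta.$$
Summing over $v$ proves (i).

*Proof of (ii).* By (5), the connection cost is at most $e^2\Phi$. Call an accepted test *heavy* if its set has weight at least $\tau/2$, and *light* otherwise.

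For a heavy test with set $S$ and facility $i$, (5) gives
$$f_i\le\frac2\tau\sum_{\text{clients }x\in S}W_x\,\frac{e^2h(x)}\gamma.$$
Accepted sets are disjoint and $\mathbb EW_x\le\eta$. So the heavy tests cost at most $2e^2\eta\Phi/(\gamma\tau)$ in expectation.

If $(i,k)$ is light, then $\xi_{i,k}\le e^{-k-\tau/2}$, which has probability at most $e^{-k-\tau/2}$. The test costs nothing unless $S_{i,k}$ contains a client. In that case, either $e^{-k}\le e^sp_v(i)$ for some $v\in F^*\cap V_+$, or $e^{-k}\le p_x(i)$ for some outer client $x\in V_+$. For any $z>0$ we have $\sum_{k:\,e^{-k}\le z}e^{-k}\le2z$. Hence the expected cost of the light tests is at most $2e^{-\tau/2}$ times the left side of (4). ∎

## 5. The algorithm and the proof of Theorem 1

If $\varepsilon>L$, replace $\varepsilon$ by $L$. This strengthens privacy and changes $\Psi$ by a factor of at most 2. Choose
$$(\alpha,\gamma)=\begin{cases}\big(\sqrt{L/\varepsilon},\ 1\big)&\text{in regime I},\\ \big(\Psi,\ L/(\Psi\ell)\big)&\text{in regimes II and III}.\end{cases}$$
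In all cases,
$$\gamma\le1\le\alpha,\qquad\gamma\le\varepsilon\alpha,\qquad\gamma L\le\varepsilon\alpha^2,\qquad1\le\varepsilon\alpha^2.\tag{6}$$
In regime I this follows from $1/L\le\varepsilon\le L$. In the other regimes it follows from (1).

Let $J=\lceil\log_2\alpha\rceil$. For $0\le j\le J$, put
$$\gamma_j=8^{-j}\gamma,\qquad\eta_j=2^{-j-2}\varepsilon,\qquad\tau_j=2^j\varepsilon\alpha/\gamma.$$

The algorithm has three stages.

1. Run the ball procedure of Section 5.1.
2. For $j=J,J-1,\dots,0$, run Round$(\gamma_j,\eta_j,\tau_j)$.
3. Assign all remaining locations by Default$(\gamma)$.

### 5.1 The ball procedure

In this subsection, $h=h_{\gamma_J}$ and $\eta=\varepsilon/2$, and $B(c,\rho)$ denotes a closed ball. By (6),
$$\gamma_J\le\gamma/\alpha^3\le\varepsilon/(\alpha L)\le\eta.\tag{7}$$

Let $\rho_0$ be the smaller of $\min_{v\in V_+}h(v)$ and one third of the least positive distance. The *radii* are $\rho_0,2\rho_0,4\rho_0,\dots$. For a centre $c\in V$ and a radius $\rho$, let $\varphi=\varphi(c,\rho)$ be a cheapest facility in $B(c,2\rho)$, and put
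$$\theta=\theta(c,\rho)=8\eta f_\varphi/\rho.$$
Call the pair $(c,\rho)$ *eligible* if $\rho\le h(\varphi)$. There are finitely many eligible pairs. Each satisfies $\rho\le\gamma_Jf_\varphi$, and hence $\theta\ge4\alpha L$ by (7).

> Draw weights with parameter $\eta$, and process the eligible pairs in order of increasing radius. Skip $(c,\rho)$ if $B(c,2\rho)$ meets $B(c',2\rho')$ for an earlier accepted pair $(c',\rho')$. Otherwise perform the test $(B(c,\rho),e^{-\theta})$.
>
> Let $F$ consist of $V\setminus V_+$ and the facilities $\varphi$ of the accepted pairs. Assign each location $x$ with $d(x,F)\le h(x)$ to its nearest point of $F$, breaking ties in a fixed order.

The tests form an $\eta$-procedure, and all unassigned locations lie in $V_+$. For the analysis, draw the variable $\xi$ of every eligible pair in advance.

**Lemma 8.** We have $\mathbb E\sum_{x\in X}\min\{d(x,F),h(x)\}=O(\mathrm{OPT})$. The facilities that receive a client in this stage have expected total cost at most $5\,\mathrm{OPT}$.

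*Proof.* **Distances.** Fix $v\in F^*$. Put $m=|X_v|$ and $C_v=f_v+\sum_{x\in X_v}d_x^*$. Let $D=\min\{d(v,F),h(v)\}$. The clients of $v$ contribute at most $C_v+mD$, so it suffices to show $m\,\mathbb ED=O(C_v)$.

If $f_v=0$, then $D=0$. Otherwise, let $\rho$ be the least radius that is at least $64C_v/m$, and consider the pair $(v,\rho)$. By Markov's inequality, $B(v,\rho)$ contains at least $m/2$ clients. Also $f_\varphi\le f_v$, so $\theta\le\eta m/8$. By (3) and the inequality $e^{-u}\le1/u$, the probability that this pair is tested and rejected is at most
$$\mathbb E\exp\big(-e^{W(B(v,\rho))-\theta}\big)\le\mathbb Ee^{\theta-W(B(v,\rho))}\le e^{-\eta m/8}.$$
This event contributes at most $me^{-\eta m/8}\gamma_Jf_v\le8f_v$ to $m\,\mathbb ED$, by (7).

Now suppose this event does not occur. If $\rho=\rho_0$, then all doubled balls considered so far are singletons and $\varphi=v$. The pair is then eligible and not skipped, so it is accepted and $D=0$.

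If $\rho>\rho_0$, then $\rho<128C_v/m$, and there are three possibilities.

- The pair is ineligible. Then $h(v)\le2\rho+h(\varphi)<3\rho$.
- It is skipped because of a pair of radius $\rho'\le\rho$. Then $d(v,F)\le2\rho+4\rho'\le6\rho$.
- It is accepted. Then $d(v,F)\le2\rho$.

In each case $mD=O(C_v)$.

**Facility costs.** Let $N$ be the number of clients in $B(c,\rho)$. Call an eligible pair *dense* if $\eta N\ge\theta/2$, or equivalently $\rho N\ge4f_\varphi$. Call it *sparse* otherwise.

Consider an accepted dense pair. If $B(c,2\rho)$ contains a facility of $F^*$, that facility costs at least $f_\varphi$. If it does not, the clients in $B(c,\rho)$ have optimal connection cost at least $\rho N\ge f_\varphi$. The doubled balls of accepted pairs are disjoint, so the accepted dense pairs cost at most $\mathrm{OPT}$ in total.

By (3), a sparse pair is accepted with probability at most $\mathbb Ee^{W(B(c,\rho))-\theta}=e^{\eta N-\theta}\le e^{-\theta/2}$. Its expected cost is therefore at most
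$$f_\varphi e^{-\theta/2}=\frac{\rho\,\theta e^{-\theta/2}}{4\varepsilon}\le\frac{\rho\,e^{-\theta/4}}{\varepsilon}\le\rho\,\alpha^2e^{-\alpha L}\le\frac\rho n.$$
Here we used $\theta\ge4\alpha L$, $1/\varepsilon\le\alpha^2$, $\alpha L\ge\alpha+L-1$ and $\alpha^2e^{-\alpha}\le1$.

If a client $x$ is assigned to $\varphi$ in this stage, then
$$\rho\le h(\varphi)\le h(x)+d(x,\varphi)\le2h(x)\le2\,\mathrm{OPT}.$$
So only radii $\rho\le2\,\mathrm{OPT}$ matter. Summing $\rho/n$ over these radii and all $n$ centres gives at most $4\,\mathrm{OPT}$. ∎

### 5.2 Proof of Theorem 1

**Privacy.** By Lemma 3 and adaptive composition [4], the privacy parameter is at most $\varepsilon/2+\sum_j\eta_j\le\varepsilon$. The output is a function of the test outcomes and of data-independent randomness.

**Running time.** We use the usual model of real arithmetic with exact sampling. Stage 2 performs $(J+1)(2L+1)n$ tests. Stage 1 performs at most $n$ tests per radius, and only radii between $\rho_0$ and $\max_if_i$ can be eligible. So the time is polynomial in the input length and $\log(2+1/\varepsilon)$.

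**Cost.** We add up the costs of the stages and rounds, which can only overcount facilities. By Lemma 8, Stage 1 has expected cost $O(\mathrm{OPT})$.

For $0\le j\le J$, let $\Phi_j$ be the expected sum of $h_{\gamma_j}(x)$ over the clients unassigned just before round $j$. Let $\Phi_{-1}$ be the expected sum of $h_\gamma(x)$ over the clients left for Stage 3. A client left by Stage 1 has $h_{\gamma_J}(x)<d(x,F)$, so Lemma 8 gives $\Phi_J=O(\mathrm{OPT})$.

By (6) and $2^J<2\alpha$,
$$\tau_j\ge2^j,\qquad\frac L{\tau_j}\le\alpha2^{-j},\qquad\frac{\gamma_j\tau_j}{\eta_j}=4\alpha2^{-j}\ge2.$$
Passing to the next round multiplies $h$ by at most 8. So Lemma 7(i) gives
$$\Phi_{j-1}\le\tfrac12\Phi_j+O(\alpha2^{-j})\,\mathrm{OPT}\qquad(0\le j\le J).$$
Summing these inequalities yields
$$\sum_{j=-1}^J\Phi_j=O(\alpha)\,\mathrm{OPT}.\tag{8}$$

Fix $s\in(0,L]$. We have $\Gamma(\gamma_j,s)\le8^j\Gamma(\gamma,s)$. Since $\tau_0\ge1$, we also have $\sum_j8^je^{-\tau_j/2}=O(e^{-\tau_0/2})$. By Lemma 7(ii) and (8), Stage 2 has expected cost
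$$O\big(\alpha+e^{-\tau_0/2}\Gamma(\gamma,s)\big)\,\mathrm{OPT}.$$
By Lemmas 5(a) and 6, Stage 3 has expected cost at most
$$4\Phi_{-1}+\min\big\{4\Phi_{-1}/\gamma,\ 16\,\Gamma(\gamma,s)\,\mathrm{OPT}\big\}.$$

In regime I, $\gamma=1$ and $\tau_0=\sqrt{\varepsilon L}\le L$. Taking $s=\tau_0/2$ gives $e^{-\tau_0/2}\Gamma(1,s)\le1+2\alpha$.

In regimes II and III, take $s=\ell/4$. By (2), $\Gamma(\gamma,s)=e^{\ell/4}+4\alpha\le6\alpha$.

In either case the total expected cost is $O(\alpha)\,\mathrm{OPT}=O(\Psi)\,\mathrm{OPT}$. ∎

## 6. The proof of Theorem 2

Say that $\psi$ is *$r$-good* for $X$ if $\operatorname{cost}(\psi;X)<r\cdot\mathrm{OPT}(X)$.

**Lemma 9 (packing).** Let $X$ be a random dataset that always has size $M$ and $\mathrm{OPT}(X)>0$. Suppose that every fixed $\psi$ is $r$-good for $X$ with probability at most $\frac34e^{-2\varepsilon M}$. Then every $\varepsilon$-DP algorithm $\mathcal A$ has ratio at least $r/4$.

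*Proof.* Fix a dataset $X_0$ of size $M$. For each value of $X$, group privacy gives
$$\Pr[\mathcal A(X)\text{ is }r\text{-good for }X]\le e^{2\varepsilon M}\Pr[\mathcal A(X_0)\text{ is }r\text{-good for }X].$$
The right side averages over $X$ to at most $3/4$. So on some $X$, the cost is at least $r\cdot\mathrm{OPT}(X)$ with probability at least $1/4$. ∎

Let $n_0$ be a sufficiently large absolute constant.

### 6.1 The cases $n\le n_0$ and $\varepsilon<n^{-1/4}$

In these cases $\Psi=O(1+1/\sqrt\varepsilon)$. This is clear if $n\le n_0$. If $n>n_0$ and $\varepsilon<n^{-1/4}$, we are in regime III with $\ell=\Omega(L)$. So the $\Omega(1/\sqrt\varepsilon)$ bound of [5] is what we need, and we include a short proof for every $n$.

Every algorithm has ratio at least 1, so we may assume $m:=\lfloor1/(10\varepsilon)\rfloor\ge1$. Let all nonzero distances be 1. Both constructions below have $M\le2m$, so $\frac34e^{-2\varepsilon M}\ge\frac34e^{-0.4}>\frac12$.

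*General costs.* Let one point $o$ have cost 0 and all others cost $\sqrt m$. Fix $z\ne o$. With equal probability, $X$ is either $m$ clients at $z$, or one client at $z$ and $m-1$ at $o$. If $\psi(z)\ne z$, then $\psi$ is not $\sqrt m$-good for the first dataset. If $\psi(z)=z$, it is not $\sqrt m$-good for the second. Lemma 9 gives ratio $\Omega(\sqrt m)$.

*Uniform costs.* Let every cost be $u=\min\{n,\lfloor\sqrt m\rfloor\}$. Put one client at each of $u$ chosen points, and $m$ more clients at a uniformly random one of them. Then $\mathrm{OPT}\le2u$. If $\psi$ maps at least half of the chosen points to themselves, its cost is at least $u^2/2$. Otherwise its cost is at least $m\ge u^2$ with probability at least $1/2$. Lemma 9 gives ratio $\Omega(u)$.

### 6.2 Clouds in an expander

From now on, $n>n_0$ and $\varepsilon\ge n^{-1/4}$. In particular,
$$e^\ell=e+L/\varepsilon\le n^{1/3}.\tag{9}$$

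For every sufficiently large $n$, there is a 40-regular graph on $n$ vertices whose nontrivial adjacency eigenvalues have absolute value at most $2\sqrt{39}+1<40/e$; see [1]. Let $d$ be its shortest-path metric and $P$ its random-walk matrix. Put $R=\ln n/(2\ln41)=\Theta(L)$. A ball of radius $R$ has at most $41^R=\sqrt n$ vertices.

A *$(t,k)$-cloud* is generated by choosing a uniformly random centre and placing $t$ clients at the ends of independent $k$-step random walks from it. With uniform cost $f$, a cloud can be served at cost at most $f+tk$. For a map $\psi$, let
$$Z=\{x\in V:d(x,\psi(x))\le R\}.$$

**Lemma 10.** Fix $\psi$ and draw a $(t,k)$-cloud.

(a) The probability that two of its clients lie in $Z$ and have the same image is at most $t^2(e^{-2k}+n^{-1/2})$.

(b) Fix $Y\subseteq V$ with $|Y|\ge n/2$. The probability that fewer than $t/4$ clients lie in $Y$ is at most $4(1/t+e^{-2k})$. If $k=0$, it is at most $1/2$.

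*Proof.* Each client is uniformly distributed. For any set $Y$ of density $y$, two given clients both lie in $Y$ with probability
$$\tfrac1n\|P^k\mathbf 1_Y\|_2^2\le y^2+e^{-2k}y(1-y).\tag{10}$$

The sets $Z\cap\psi^{-1}(i)$ are disjoint. Each lies in a ball of radius $R$, so it has density at most $n^{-1/2}$. Summing (10) over these sets and over pairs of clients proves (a).

By (10), the fraction of clients in $Y$ has variance at most $\frac14(1/t+e^{-2k})$. In (b) its mean is at least $1/2$, so Chebyshev's inequality gives the first bound. If $k=0$, all clients are at one uniformly random vertex, which gives the second. ∎

### 6.3 Regime I

We may assume $\varepsilon\le L/100$, since otherwise $\Psi=O(1)$. Take uniform cost $f=R$, and let $X$ be one $(t,k)$-cloud with
$$t=\lfloor\sqrt{L/\varepsilon}\rfloor,\qquad k=\lceil\varepsilon t+\ln t\rceil+1.$$
We have $\ln t\le\ell$, and $\varepsilon\ge\ell^2/L$ gives $t\ell\le L$. So $tk\le\varepsilon t^2+3t\ell\le4L$, and $\mathrm{OPT}=O(R)$.

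Fix $\psi$. Outside the event of Lemma 10(a), the clients in $Z$ use distinct facilities, and every other client pays more than $R$ to connect. The cost is then at least $tR=\Omega(\Psi)\,\mathrm{OPT}$. Since $2\varepsilon t\le L/5$,
$$e^{2\varepsilon t}\,t^2(e^{-2k}+n^{-1/2})\le e^{-2}+e^{L/5}L^2n^{-1/2}\le\tfrac34.$$
Lemma 9 gives ratio $\Omega(\Psi)$.

### 6.4 Regimes II and III

Here we use two clouds. A small one penalizes maps that move most points a short distance, and a large one penalizes all other maps.

Let $\kappa$ be as in (1). Take uniform cost $f=\Psi\ell$, and set
$$t=\Big\lfloor\frac\Psi{40}\Big\rfloor,\qquad k=\lceil\ell\rceil,\qquad m=\Big\lfloor\frac\kappa{40\varepsilon}\Big\rfloor,\qquad k'=\begin{cases}0&\text{if }\kappa\le4,\\ \lceil\kappa\rceil&\text{if }\kappa>4.\end{cases}$$
Let $X$ be the union of a $(t,k)$-cloud and an independent $(m,k')$-cloud.

Since $e^\ell\ge L/\varepsilon>L^2/\ell^2$, we can make $\ell$ as large as we need by increasing $n_0$. By (2), $t=\Omega(e^{\ell/4})$. Also $\Psi\le L/(\varepsilon\Psi)\le\kappa/\varepsilon$, so $t\le m$. The size $M=t+m$ therefore satisfies
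$$e^{2\varepsilon M}\le e^{\kappa/10}\le e^{\ell/10}.\tag{11}$$
If $\kappa>4$, then $\kappa=L/\Psi$, and (1) gives $\kappa^2/\varepsilon=\Psi\ell$. So in all cases
$$\mathrm{OPT}\le2f+tk+mk'\le3\Psi\ell.$$

Fix $\psi$. There are two cases.

**Case $|Z|\ge n/2$.** Apply Lemma 10 to the first cloud with $Y=Z$. The cloud uses at least $t/4$ distinct facilities, except with probability at most
$$4(1/t+e^{-2k})+t^2(e^{-2k}+n^{-1/2})=O(e^{-\ell/4}).$$
Here we used $t^2\le L/\varepsilon\le e^\ell$ and (9). By (11), this probability is at most $\frac34e^{-2\varepsilon M}$ when $\ell$ is large. Outside the exceptional event, the cost is at least $tf/4=\Omega(\Psi^2\ell)$.

**Case $|Z|<n/2$.** Apply Lemma 10(b) to the second cloud with $Y=V\setminus Z$. Let $p$ be the probability that fewer than $m/4$ of its clients lie in $Y$. Outside this event, the connection cost is at least
$$mR/4=\Omega(\kappa L/\varepsilon)=\Omega(\Psi^2\ell),$$
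by (1). If $\kappa\le4$, then $e^{2\varepsilon M}p\le e^{0.4}/2<3/4$. If $\kappa>4$, then
$$e^{2\varepsilon M}p\le4e^{\ell/10}/t+4e^{-1.9\kappa}<3/4$$
when $\ell$ is large.

Thus every fixed $\psi$ has cost $\Omega(\Psi)\,\mathrm{OPT}$, except with probability at most $\frac34e^{-2\varepsilon M}$. Lemma 9 gives ratio $\Omega(\Psi)$.

Sections 6.3 and 6.4 use uniform costs. Together with Section 6.1, they prove both parts of Theorem 2. ∎
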